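\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and accuracy of random walk approximations]{A Short Proof of Stability and Accuracy for Continuous-time Random Walk Approximations of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the main results of Bou-Rabee and Vanden-Eijnden on approximating a stochastic differential equation (SDE) by a continuous-time random walk on an infinite grid. For a weakly dissipative drift field of polynomial growth, the walk has a sharp stochastic Lyapunov function, is geometrically ergodic, and is second-order accurate at finite times and in equilibrium. The central step is an elementary inequality that serves as a discrete chain rule. It replaces an expansion to all orders in the step size, and makes one of the original hypotheses unnecessary. All constants are uniform in both the step size and time.
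\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Explicit time integrators for SDEs can be unstable when the drift field $\mu$ grows faster than linearly. Bou-Rabee and Vanden-Eijnden \cite{BV} avoid this problem by discretizing space instead. They replace the generator $L=\mu\cdot\nabla+\Delta$ by the generator $Q$ of a random walk with jumps of length $h$. Their analysis rests on one estimate: $Q$ satisfies a drift condition, uniformly in $h$, for a Lyapunov function of the form $V(x)=\exp\sum_iU(x_i)$.

For the diffusion, this estimate can be read off from the chain rule,
\begin{equation}\label{eq:chain}
\frac{LV}{V}=\sum_{i=1}^n\Big(U'(x_i)\big(\mu_i+U'(x_i)\big)+U''(x_i)\Big).
\end{equation}
For the walk it is less obvious, because the jump rates are exponential in $h\mu$, and $h\mu$ is unbounded however small $h$ is. The point of this paper is that $QV/V$ has an upper bound of the same form as \eqref{eq:chain}, valid for every $h$. The argument for the diffusion then carries over to the walk.

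\subsection{Main Results}

We prove the three main results listed in \cite[\S1.2]{BV} for gridded state spaces. Statement numbers, and all comparisons, refer to the arXiv text of that work.

\begin{enumerate}
\item The walk satisfies a drift condition with the same Lyapunov functions as in \cite[Lemma 4.2.6]{BV}, and is geometrically ergodic \cite[Theorem 4.2.8]{BV}. See Lemma~\ref{lem:drift} and Theorem~\ref{thm:ergodic}.
\item Dynkin's formula holds for observables of rapid growth, and the mean number of jumps up to time $t$ is $O(t/h^2)$ \cite[Lemmas 4.3.7, 4.3.8, 4.3.11]{BV}. See Theorem~\ref{thm:paths}.
\item The weak error is $O(h^2)$, both at finite times and in equilibrium \cite[Theorems 4.5.1, 4.5.2]{BV}. See Theorem~\ref{thm:accuracy}.
\end{enumerate}

The statements obtained here are somewhat stronger. The minimal growth hypothesis (A4) of \cite{BV} is dropped, and $h$ only has to be bounded. The rate of ergodicity is independent of $h$, and the error bound is independent of $t$. Moreover, the equilibrium error constant in \cite{BV} is an integral over all times, whose convergence is not shown there. We prove that it converges.

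\subsection{Relation to Other Works}

In \cite{BV} the drift condition is obtained by expanding a majorant of $QV/V$ in a power series in $h$, and examining every coefficient for large $|x|$. This requires an infinite family of lower bounds on $\mu$, namely (A4). Here Lemma~\ref{lem:chain} takes the place of that analysis, and this is the main simplification. The original argument also invokes Harris' theorem for both the walk and the diffusion, and imports from \cite{Ce} the positivity of the transition density and bounds on the derivatives of the flow. We need none of these results.

We know of no other proof of (1)--(3) in this generality. The closest later works treat other settings. Mesh-uniform ergodicity is proved in one dimension in \cite{LL}, and for gradient drifts on Voronoi meshes, with first-order error bounds, in \cite{LLW}. Couplings of finite volume schemes are studied in \cite{JS}.

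The steps that follow the drift condition adapt known ideas. A coordinatewise coupling like ours is used by Cheng, Li and Wu \cite[\S4.2]{CLW}. Adding a Lyapunov function to a bounded distance is due to Hairer and Mattingly \cite{HM} and to Eberle, Guillin and Zimmer \cite{EGZ}; our bounded term is an exponential barrier, as in Hopf's lemma. Ergodicity is passed from a discretization to its diffusion limit in \cite{DD}. The Taylor bound and the variation of constants formula are those of \cite{BV}, and the smoothing estimate uses the formula of Bismut, Elworthy and Li \cite{Bi,EL}. Deriving long-time error bounds from decaying derivatives of the semigroup goes back to Talay \cite{Ta}; see also \cite{CDO}. Each of these steps is proved below.

\subsection{Organization of Paper}

\S\ref{sec:assumptions} fixes the setting. \S\ref{sec:stability} proves result (1), and \S\ref{sec:paths} proves result (2). \S\ref{sec:generator} bounds the local error, and \S\ref{sec:global} proves result (3).

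\section{Assumptions}\label{sec:assumptions}

\subsection{SDE and Approximation}

Consider the SDE in $\R^n$
\begin{equation}\label{eq:sde}
\boxed{dY=\mu(Y)\,dt+\sqrt2\,dW}
\end{equation}
with generator $L=\mu\cdot\nabla+\Delta$ and semigroup $P_t$. Let $S_h$ be any translate of $h\mathbb Z^n$. The approximation is the jump process $X$ on $S_h$ with generator
\begin{equation}\label{eq:Q}
\boxed{Qf(x)=\sum_\sigma q_\sigma(x)\big(f(x+h\sigma)-f(x)\big),\qquad
q_\sigma(x)=h^{-2}e^{h\sigma\cdot\mu(x)/2}}
\end{equation}
where $\sigma$ runs over $\pm e_1,\dots,\pm e_n$. Its semigroup is $P^h_t$, and its transition probabilities are $\Pi^h_{t,x}$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_p$ for the $p$-norm. The total variation distance is normalized to have maximum $2$.

\subsection{Drift Field Assumptions}

The following is assumed throughout.

\begin{assumption}\label{ass}
The field $\mu$ is $C^4$. There are an integer $m\ge0$ and constants $B,\beta>0$ such that, for all $x,\xi\in\R^n$,
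\begin{description}
\item[(A1)] $\xi\cdot D\mu(x)\xi\le B|\xi|^2$;
\item[(A2)] $\|D^k\mu(x)\|\le B(1+|x|)^{2m}$ for $1\le k\le4$;
\item[(A3)] $\mu_i(x)\sign(x_i)\le B(1+|x|)^{2m}-\beta|x_i|^{2m+1}$ for $1\le i\le n$.
\end{description}
\end{assumption}

These conditions follow from (A1)--(A3) of \cite[Assumption 4.1]{BV}, with $\beta$ equal to the constant $\beta_0$ there. Fix any $h_0>0$ and any $0<a<\beta/(2m+2)$, and set
\[
U(y)=ay^{2m+2},\qquad V(x)=\exp\sum_{i=1}^nU(x_i).
\]
We always take $0<h\le h_0$. Unless indicated, constants, including those implicit in $O(\cdot)$, depend only on $a$, $h_0$ and the data in Assumption~\ref{ass}. The positive constants $C$ and $c$ may change from line to line. Note that $|\mu(x)|\le C(1+|x|)^{2m+1}$ by (A2), and that
\begin{equation}\label{eq:dom}
\exp\big(p(1+|x|)^{2m+1}\big)\le C_{p,\theta}\,V(x)^\theta\qquad\text{for all }p,\theta>0.
\end{equation}

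\section{Stability by Stochastic Lyapunov Function}\label{sec:stability}

\subsection{Drift Condition}

\begin{lemma}\label{lem:drift}
There is a constant $K$ such that $QV\le K-V$ on $\R^n$ for all $h\le h_0$.
\end{lemma}

The proof uses the following substitute for \eqref{eq:chain}. Put
\[
\sh(z)=\frac2h\sinh\frac{hz}2,
\]
which is an odd increasing function of $z$.

\begin{lemma}[Discrete Chain Rule]\label{lem:chain}
Let $b,u,v$ be real numbers with $u\le v$, and define
\[
A=\frac{e^{hb/2}(e^{hv}-1)+e^{-hb/2}(e^{-hu}-1)}{h^2},\qquad
\delta=\frac{e^{h(v-u)}-1}{h^2}.
\]
Then $A\le\sh(w)\sh(b+w)+\delta$ for at least one $w\in\{u,v\}$.
\end{lemma}

\begin{proof}
Since $h^2\sh(w)\sh(b+w)=e^{hb/2}(e^{hw}-1)+e^{-hb/2}(e^{-hw}-1)$, we have
\[
A=\sh(u)\sh(b+u)+e^{h(b/2+u)}\delta=\sh(v)\sh(b+v)+e^{-h(b/2+v)}\delta .
\]
The two coefficients of $\delta\ge0$ have product $e^{h(u-v)}\le1$, so one of them is at most $1$.
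\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $r=\max(1,|x|_\infty)$ and $\kappa=(2m+2)a<\beta$. Write $QV/V=\sum_iA_i$, where $A_i$ comes from the jumps $\pm he_i$. We measure sizes with the increasing function $\Phi(z)=z^2e^{hz}$, $z\ge0$. The inequalities $t\cosh(t/2)\le\sinh t\le te^t$ for $t\ge0$ give
\begin{equation}\label{eq:Phi}
\Phi(z/2)\le\sh(z)^2\le\Phi(z).
\end{equation}

\emph{Step 1: Apply the chain rule.}
Fix $i$ and let $y=|x_i|$. Put $b=\mu_i(x)$ if $x_i\ge0$, and $b=-\mu_i(x)$ otherwise. Since $U$ is even and convex, $A_i$ is the quantity $A$ of Lemma~\ref{lem:chain} with
\[
u=\frac{U(y)-U(y-h)}h\ \le\ v=\frac{U(y+h)-U(y)}h .
\]
Let $w$ be given by that lemma. On $[y-h,y+h]$ we have $U''=O(r^{2m})$. Hence $v-u=O(hr^{2m})$, and $e^t-1\le te^t$ gives $\delta\le\Phi(Cr^{2m})$. The same bound on $U''$ and (A3), extended by continuity to $y=0$, give
\begin{equation}\label{eq:w}
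w=\kappa y^{2m+1}+O(r^{2m}),\qquad
b+w\le-(\beta-\kappa)y^{2m+1}+O(r^{2m}).
\end{equation}

\emph{Step 2: Bound every coordinate.}
We claim that if $\sh(w)\sh(b+w)>0$, then $w$ and $b+w$ are both $O(r^{2m})$. If both are positive, the second part of \eqref{eq:w} forces $y^{2m+1}=O(r^{2m})$, and the claim follows from \eqref{eq:w}. If both are negative, then $u<0$, so $y<h/2$ and $w=O(r^{2m})$. Applying (A3) on both sides of the hyperplane $\{x_i=0\}$ shows that $\mu_i=O(r^{2m})$ at the projection of $x$ onto it. Then $b=O(r^{2m})$ by (A2), which proves the claim. By \eqref{eq:Phi} there is therefore a constant $C_1\ge1$ such that, for all $x$ and $i$,
\begin{equation}\label{eq:every}
\delta\le\Phi(C_1r^{2m})\quad\text{and}\quad A_i\le\Phi(C_1r^{2m}).
\end{equation}

\emph{Step 3: Use the largest coordinate.}
Let $r$ be large, and choose $i$ with $|x_i|=r$. With $c_1=\frac14\min(\kappa,\beta-\kappa)$, \eqref{eq:w} shows that $w$ and $-(b+w)$ are both at least $2c_1r^{2m+1}$. Thus $\sh(w)\sh(b+w)\le-\Phi(c_1r^{2m+1})$. Since $\Phi(pz)\ge p^2\Phi(z)$ for $p\ge1$,
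\[
\frac{QV}V\le n\,\Phi(C_1r^{2m})-\Phi(c_1r^{2m+1})
\le\Big(n-\frac{c_1^2r^2}{C_1^2}\Big)\Phi(C_1r^{2m})\le-1
\]
for all $r\ge R$, where $R$ does not depend on $h$. For $r\le R$, \eqref{eq:every} bounds $QV+V$ from above, uniformly in $h\le h_0$.
\end{proof}

Letting $h\to0$ in Lemma~\ref{lem:drift} gives $LV\le K-V$ as well. We integrate such inequalities in the usual way. Suppose $G\ge0$ and $QG\le k-\lambda G$, with $k\ge0$ and $\lambda>0$. If $\tau$ is the exit time from a ball, Dynkin's formula gives
\[
\Ex_x\big[e^{\lambda(t\wedge\tau)}G(X_{t\wedge\tau})\big]\le G(x)+ke^{\lambda t}/\lambda .
\]
For $G=V$ this rules out explosion. Letting the ball grow, Fatou's lemma then gives $\Ex_xG(X_t)\le e^{-\lambda t}G(x)+k/\lambda$. The same argument applies to $Y$ and to the coupling below. In particular,
\begin{equation}\label{eq:moment}
P^h_tV\le e^{-t}V+K,\qquad P_tV\le e^{-t}V+K .
\end{equation}

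\subsection{Geometric Ergodicity of Approximation}

For a fixed $h$, one could now conclude as in \cite{BV} by quoting the Foster--Lyapunov criterion \cite{MT}. The direct argument below gives constants that are independent of $h$, so it will also provide the ergodicity of the SDE.

\begin{theorem}[Geometric Ergodicity]\label{thm:ergodic}
The process $X$ has a unique invariant probability measure $\Pi^h$ on $S_h$, and $\Pi^h(V)\le K$. There are constants $C,\lambda>0$ such that
\[
\|\Pi^h_{t,x}-\Pi^h\|_\TV\le Ce^{-\lambda t}V(x)
\]
for all $h\le h_0$, $t\ge0$ and $x\in S_h$.
\end{theorem}

\begin{proof}
\emph{Step 1: Couple two walkers.}
Let the walkers be at $x,y\in S_h$, and let $\sigma=\pm e_i$. If $x_i\ne y_i$, they jump by $h\sigma$ separately, at rates $q_\sigma(x)$ and $q_\sigma(y)$. If $x_i=y_i$, they jump together at the smaller of these rates, and the faster one also jumps alone at the excess rate. Each walker is a copy of $X$, and they stay together once they meet. Let $\hat Q$ be the generator of the pair.

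Put $\bar V=V(x)+V(y)$ and $\psi=|x-y|_1+|x|^2$. Choose $M>0$ such that $\bar V\ge4K$ wherever $\psi>M$. On the bounded set $\{\psi\le M\}$, the rates $q_\sigma(x)$ and $q_\sigma(y)$ equal $h^{-2}+O(h^{-1})$ and are at least $ch^{-2}$. It follows that $\hat Q\psi\le C$ on this set. Indeed, if $x_i\ne y_i$, two of the four jumps along $e_i$ raise $|x_i-y_i|$ by $h$, and two lower it by $h$. If $x_i=y_i$, it changes by $h$ at rate $O(h^{-1})$. Finally, $Q|x|^2=\sum_\sigma q_\sigma(x)(2h\sigma\cdot x+h^2)=O(1)$.

\emph{Step 2: Build a barrier.}
Let $x\ne y$ and $\psi\le M$. One jump of $y$ alone lowers $\psi$ by $h$ and has rate at least $ch^{-2}$. Use $e^z-1\ge z+z^2/2$ (valid for $z\ge0$) for this jump, and $e^z-1\ge z$ for the others. For a large enough constant $\Lambda$,
\[
e^{\Lambda\psi}\hat Qe^{-\Lambda\psi}\ge-C\Lambda+c\Lambda^2/2\ge2K .
\]
Let $g=\max(1,e^{\Lambda(M-\psi)})$. Off the diagonal, we thus have $\hat Qg\ge2K$ where $\psi\le M$. Where $\psi>M$, the function $g$ is at its minimum, so $\hat Qg\ge0$.

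\emph{Step 3: Conclude.}
Define $G=(\bar V+e^{\Lambda M}-g)\mathbf 1_{x\ne y}$. Off the diagonal, $2\le G\le e^{\Lambda M}\bar V$. The indicator only lowers the function it multiplies, so there
\[
\hat QG\le2K-\bar V-\hat Qg\le-\bar V/2\le-\lambda G,\qquad\lambda=e^{-\Lambda M}/2 .
\]
On the diagonal, $\hat QG=G=0$. Hence the probability that the walkers have not met by time $t$ is at most $e^{-\lambda t}G(x,y)/2$, and
\begin{equation}\label{eq:pair}
\|\Pi^h_{t,x}-\Pi^h_{t,y}\|_\TV\le Ce^{-\lambda t}\big(V(x)+V(y)\big).
\end{equation}
Averaging $y$ over $\Pi^h_{s,x}$ and using \eqref{eq:moment} gives $\|\Pi^h_{t,x}-\Pi^h_{t+s,x}\|_\TV\le Ce^{-\lambda t}V(x)$. So $\Pi^h_{t,x}$ converges, at the stated rate, to an invariant probability measure $\Pi^h$. By \eqref{eq:pair} the limit does not depend on $x$, which implies uniqueness. Fatou's lemma and \eqref{eq:moment} give $\Pi^h(V)\le K$.
\end{proof}

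\section{Properties of Realizations}\label{sec:paths}

\begin{theorem}[Complexity and Dynkin's Formula]\label{thm:paths}
Let $X_0=x$. The mean number of jumps of $X$ in $[0,t]$ is at most $Cth^{-2}V(x)$. If $Qf^2-2fQf$ is bounded by a multiple of $V$, then
\[
M^f_t=f(X_t)-f(x)-\int_0^tQf(X_s)\,ds
\]
is a square-integrable martingale. This applies whenever, for some $p>0$ and every $z$, the Lipschitz constant of $f$ on the ball of radius $h_0$ about $z$ is at most $\exp(p(1+|z|)^{2m+1})$.
\end{theorem}

\begin{proof}
The mean number of jumps is $\Ex_x\int_0^t\sum_\sigma q_\sigma(X_s)\,ds$, and $q_\sigma\le Ch^{-2}V$ by \eqref{eq:dom}. The local martingale $M^f$ has predictable quadratic variation $\int_0^t(Qf^2-2fQf)(X_s)\,ds$. The first two claims therefore follow from \eqref{eq:moment}. The last follows from \eqref{eq:dom}, because
\[
(Qf^2-2fQf)(z)=\sum_\sigma q_\sigma(z)\big(f(z+h\sigma)-f(z)\big)^2.\qedhere
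\]
\end{proof}

\section{Generator Accuracy}\label{sec:generator}

We use the weighted norms
\[
\|f\|_{k,\theta}=\max_{0\le j\le k}\ \sup_{x\in\R^n}\frac{\|D^jf(x)\|}{V(x)^\theta}.
\]
For $f\in C^4$, define
\[
R_f=\sum_i\cosh\frac{h\mu_i}2\Big(|\mu_i|^3|\partial_if|+\mu_i^2|\partial_i^2f|+|\mu_i||\partial_i^3f|+\sup_{|s|\le h}|\partial_i^4f(\cdot+se_i)|\Big).
\]
Up to a constant factor, this is the function $C_f$ of \cite[Lemma 4.4.1]{BV}. Adding a constant to $f$ does not change it.

\begin{lemma}\label{lem:local}
For $f\in C^4$ we have $|Qf-Lf|\le h^2R_f$ and $R_f\le C\|f\|_{4,1/2}\,V$.
\end{lemma}

\begin{proof}
With $z_i=h\mu_i/2$, Taylor's formula gives
\[
Qf=\sum_i\Big(\frac2h\sinh z_i\;\partial_if+\cosh z_i\;\partial_i^2f+\frac h3\sinh z_i\;\partial_i^3f+\rho_i\Big),
\]
where $|\rho_i|\le\frac{h^2}{12}\cosh z_i\,\sup_{|s|\le h}|\partial_i^4f(\cdot+se_i)|$. The first bound follows from
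\[
|\sinh z-z|\le|z|^3\cosh z,\quad\cosh z-1\le z^2\cosh z,\quad|\sinh z|\le|z|\cosh z .
\]
For the second, note that $\cosh z_i$, $(1+|\mu_i|)^3$ and $V(x+se_i)/V(x)$, for $|s|\le h_0$, are all at most $\exp(C(1+|x|)^{2m+1})$. Now apply \eqref{eq:dom} with $\theta=1/2$.
\end{proof}

\section{Global Error Analysis}\label{sec:global}

\subsection{Derivatives of the Semigroup}

Let $\mathcal P$ be the class of $C^4$ functions whose derivatives of orders $0$ to $4$ grow at most polynomially.

\begin{lemma}\label{lem:smooth}
If $f\in\mathcal P$, then $P_tf\in\mathcal P$ and $\partial_tP_tf=LP_tf$. For $0<\theta\le1/2$,
\begin{align}
\|P_tf\|_{4,2\theta}&\le C_{T,\theta}\|f\|_{4,\theta}&&(0\le t\le T),\label{eq:keep}\\
\|P_1f\|_{k+1,2\theta}&\le C_\theta\|f\|_{k,\theta}&&(0\le k\le3).\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
Let $Y_t$ solve \eqref{eq:sde} with $Y_0=x$, and let $Z=1+|x|+\sup_{t\le T}|W_t|$. Call a random function of $(t,x)\in[0,T]\times\R^n$ \emph{tame} if it is bounded by $C_TZ^N$, with $C_T$ and $N$ deterministic.

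\emph{Step 1: The flow is tame.}
The process $\eta=Y-\sqrt2W$ solves the ODE $\dot\eta=\mu(\eta+\sqrt2W)$, and (A1) gives $\eta\cdot\dot\eta\le B|\eta|^2+|\eta||\mu(\sqrt2W)|$. By Gronwall's lemma, $Y$ is tame. By smooth dependence of ODEs on initial data, it is $C^4$ in $x$. For $1\le|\alpha|\le4$, the derivative $J=\partial_x^\alpha Y$ solves
\[
\dot J=D\mu(Y)J+F,\qquad|J_0|\le1,
\]
where $F$ is a polynomial in derivatives of $\mu$ at $Y$ and lower-order derivatives of $Y$. Again $J\cdot\dot J\le B|J|^2+|J||F|$. So $J$ is tame, by (A2) and induction on $|\alpha|$.

\emph{Step 2: Differentiate under the expectation.}
By dominated convergence, $P_tf=\Ex f(Y_t)$ may be differentiated four times in $x$. The derivatives are continuous in $(t,x)$, and grow polynomially in $x$, uniformly in $t\le T$. The Cauchy--Schwarz and Jensen inequalities, with \eqref{eq:moment} and \eqref{eq:dom}, give
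\begin{equation}\label{eq:CS}
\Ex\big[V(Y_t)^\theta Z^N\big]\le(P_tV(x))^\theta\,(\Ex Z^{2N})^{1/2}\le C_{T,\theta,N}V(x)^{2\theta}.
\end{equation}
This proves \eqref{eq:keep}. It\^o's formula gives $P_{t+\epsilon}f-P_tf=\int_0^\epsilon P_sLP_tf\,ds$. So the continuous function $t\mapsto P_tf(x)$ has the continuous right derivative $LP_tf(x)$, and hence $\partial_tP_tf=LP_tf$.

\emph{Step 3: Gain a derivative.}
Take $T=1$. By It\^o's formula,
\[
f(Y_1)=P_1f(x)+\sqrt2\int_0^1\nabla P_{1-s}f(Y_s)\cdot dW_s .
\]
Multiply by $I=\int_0^1\partial_iY_s\cdot dW_s$. The It\^o isometry and the chain rule give
\begin{equation}\label{eq:BEL}
\Ex[f(Y_1)I]=\sqrt2\int_0^1\partial_i\,\Ex[P_{1-s}f(Y_s)]\,ds=\sqrt2\,\partial_iP_1f(x).
\end{equation}
Integrating by parts, $I=\partial_iY_1\cdot W_1-\int_0^1W_s\cdot D\mu(Y_s)\partial_iY_s\,ds$. Thus $I$ and its first three derivatives in $x$ are tame. Differentiating \eqref{eq:BEL} up to $k$ times and using \eqref{eq:CS} proves \eqref{eq:gain}.
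\end{proof}

\subsection{Accuracy Theorem}

\begin{theorem}[Finite-Time and Stationary Accuracy]\label{thm:accuracy}
The SDE \eqref{eq:sde} has a unique invariant probability measure $\Pi$. There is a constant $C$ such that, for every $\varphi\in C^4$ with $\|\varphi\|_{4,0}<\infty$ and all $h\le h_0$, $t\ge0$ and $x\in S_h$,
\begin{gather}
|P^h_t\varphi(x)-P_t\varphi(x)|\le Ch^2\|\varphi\|_{4,0}\,V(x),\label{eq:finite}\\
|\Pi^h(\varphi)-\Pi(\varphi)|\le h^2\,\Pi^h\Big(\int_0^\infty R_{P_s\varphi}\,ds\Big)\le Ch^2\|\varphi\|_{4,0}.\label{eq:stationary}
\end{gather}
\end{theorem}

\begin{proof}
We may assume $\|\varphi\|_{4,0}\le1$.

\emph{Step 1: Bounded times.}
By Lemma~\ref{lem:local} and \eqref{eq:keep} with $\theta=1/4$, we have $R_{P_s\varphi}\le C_TV$ for $s\le T$. Apply Dynkin's formula to $P_{t-s}\varphi(X_s)$, stopped when $X$ leaves a ball. Let the ball grow, using \eqref{eq:moment} and dominated convergence. This gives
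\begin{equation}\label{eq:duhamel}
P^h_t\varphi-P_t\varphi=\int_0^tP^h_{t-s}(Q-L)P_s\varphi\,ds\qquad\text{on }S_h .
\end{equation}
In particular, $|P^h_t\varphi-P_t\varphi|\le C_Th^2V$ for $t\le T$.

\emph{Step 2: Decay of the local error.}
Since $a/32$ is an admissible value of $a$, \eqref{eq:pair} holds with $V^{1/32}$ in place of $V$, for some rate $\gamma>0$. Apply it on $h\mathbb Z^n$, to the origin and to points $x_h\to x$. Letting $h\to0$, Step 1 gives
\begin{equation}\label{eq:mix}
|P_t\varphi(x)-P_t\varphi(0)|\le Ce^{-\gamma t}V(x)^{1/32}\qquad(x\in\R^n).
\end{equation}
Four applications of \eqref{eq:gain}, starting from $f=P_t\varphi-P_t\varphi(0)$, turn this into
\[
\|P_{t+4}\varphi-P_t\varphi(0)\|_{4,1/2}\le Ce^{-\gamma t}.
\]
By Lemma~\ref{lem:local}, and by Step 1 when $s\le4$,
\begin{equation}\label{eq:decay}
R_{P_s\varphi}\le Ce^{-\gamma s}V\qquad\text{for all }s\ge0 .
\end{equation}
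Inserting this in \eqref{eq:duhamel} and using \eqref{eq:moment} proves \eqref{eq:finite}.

\emph{Step 3: Equilibrium.}
The Krylov--Bogolyubov theorem \cite{DZ} states that a Feller semigroup has an invariant probability measure if its transition laws from some point are tight. Here $P_t$ is Feller because $Y_t$ is continuous in $x$, and tightness follows from \eqref{eq:moment}. For any invariant probability measure $\Pi$, \eqref{eq:mix} and bounded convergence give
\[
P_t\varphi(x)-\Pi(\varphi)=\int\big(P_t\varphi(x)-P_t\varphi(y)\big)\,\Pi(dy)\to0\qquad(t\to\infty).
\]
So $\Pi$ is unique. Now integrate \eqref{eq:duhamel} against $\Pi^h$ and use its invariance:
\[
|\Pi^h(\varphi)-\Pi^h(P_t\varphi)|\le h^2\,\Pi^h\Big(\int_0^tR_{P_s\varphi}\,ds\Big).
\]
Letting $t\to\infty$ gives the first inequality in \eqref{eq:stationary}. The second follows from \eqref{eq:decay} and $\Pi^h(V)\le K$.
\end{proof}

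\begin{rem}[Gridless State Spaces]
Chapter 5 of \cite{BV} considers a different generator $Q_q$, which we do not treat. Its step size is $\xi(x)h$ with $\xi(x)\in[1/2,1]$, and, with the exponent adopted there, its rates carry the extra factor $\exp(-\xi^2h^2|x|^{2m+2})$. Lemma~\ref{lem:drift} cannot be extended to it. Indeed, its total jump rate tends to zero as $|x|\to\infty$, so $\liminf_{|x|\to\infty}Q_qV/V\ge0$. This excludes $Q_qV\le K-\gamma V$ for every $\gamma>0$. Without the extra factor, Lemma~\ref{lem:drift} does hold for variable step sizes, since it is pointwise in $x$ and uniform in $h$.
\end{rem}

\section{Conclusion}

The drift condition for the walk comes down to choosing, in each coordinate, between the forward and the backward difference quotient of $U$. For one of the two choices, $QV/V$ obeys the same kind of bound as $LV/V$, and the largest coordinate of $x$ outweighs all the others. Because this bound is uniform in $h$, one coupling gives the ergodicity of both the walk and the diffusion. The smoothing of the diffusion then makes the local errors integrable over all time.

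\begin{thebibliography}{99}

\bibitem{Bi} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.

\bibitem{BV} N. Bou-Rabee and E. Vanden-Eijnden, \emph{Continuous-time random walks for the numerical solution of stochastic differential equations}, Mem. Amer. Math. Soc. \textbf{256} (2018), no. 1228; arXiv:1502.05034.

\bibitem{Ce} S. Cerrai, \emph{Second Order PDE's in Finite and Infinite Dimension}, Lecture Notes in Math. 1762, Springer, 2001.

\bibitem{CLW} L. Cheng, R. Li and L. Wu, \emph{Ricci curvature and $W_1$-exponential convergence of Markov processes on graphs}, arXiv:1907.11036.

\bibitem{CDO} D. Crisan, P. Dobson and M. Ottobre, \emph{Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups}, arXiv:1905.03524.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

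\bibitem{DD} V. De Bortoli and A. Durmus, \emph{Convergence of diffusions and their discretizations: from continuous to discrete processes and back}, arXiv:1904.09808.

\bibitem{EGZ} A. Eberle, A. Guillin and R. Zimmer, \emph{Quantitative Harris type theorems for diffusions and McKean--Vlasov processes}, arXiv:1606.06012.

\bibitem{EL} K. D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. \textbf{125} (1994), 252--286.

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem{JS} A. J\"ungel and K. Schuh, \emph{Long-time behavior for discretization schemes of Fokker--Planck equations via couplings}, arXiv:2403.10111.

\bibitem{LL} L. Li and J.-G. Liu, \emph{Large time behaviors of upwind schemes by jump processes}, arXiv:1807.08396.

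\bibitem{LLW} L. Li, J.-G. Liu and Z. Wang, \emph{Uniform spectral gaps and long-time error estimates for Voronoi discretizations of the Fokker--Planck equation}, arXiv:2612.42865.

\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes}, Adv. Appl. Probab. \textbf{25} (1993), 518--548.

\bibitem{Ta} D. Talay, \emph{Second-order discretization schemes of stochastic differential systems for the computation of the invariant law}, Stochastics Stochastics Rep. \textbf{29} (1990), 13--36.

\end{thebibliography}

\end{document}
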